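\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title{Generic uniqueness of the small mutation limit in nonlocal models of adaptation with several resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit of small mutations and large time for the Lotka--Volterra parabolic equation with $r$ resources. The limit problem is a Hamilton--Jacobi equation with one constraint and $r$ unknown multipliers. We prove in two settings that, for a residual set of initial conditions, it has a unique solution for all time, so that the whole family converges. The first setting allows any trait dimension, any number of resources and any monotone competition, symmetric or not, provided the fitness landscape is rugged. Every Lipschitz landscape becomes almost surely rugged when one adds an arbitrarily small, time-independent Gaussian field with H\"older exponent below $2/3$. The population then evolves by jumps between local fitness maxima. The second setting concerns smooth coefficients and a one-dimensional trait. It covers the chemostat with an arbitrary death rate and any number of resources whose consumption rates form a Chebyshev system. Neither result assumes concavity or restricts the number of coexisting traits.
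\end{abstract}

\section{Introduction}

Consider an asexual population whose individuals carry a trait $x\in\RR^d$, undergo small mutations and compete for $r$ resources. On the time scale of evolution, its density solves
\begin{equation}\label{eq:pde}
\partial_t u^\ee=\frac{\ee}{2}\Delta u^\ee+\frac1\ee\,u^\ee R(x,v^\ee_t),\qquad
v^\ee_t=\int_{\RR^d}\Psi(x)u^\ee(t,x)\,dx\in\RR^r_+ .
\end{equation}
The basic example is the chemostat with death rate $m$ and consumption rates $\Psi_i$,
\begin{equation}\label{eq:chem}
R(x,v)=\sum_{i=1}^r\frac{c_i\Psi_i(x)}{1+v_i}-m(x).
\end{equation}
More generally, we consider growth rates
\begin{equation}\label{eq:R}
R(x,v)=a(x)-\Psi(x)\cdot G(v),
\end{equation}
where $G$ is a monotone map. We call $a$ the fitness landscape.

In the approach initiated in \cite{DJMP}, one expects $\ee\log u^\ee$ to converge to a solution of
\begin{equation}\label{eq:HJ}
\partial_tV=\tfrac12|\nabla V|^2+R(x,v_t),\qquad V\le0,\qquad v_t=\int\Psi\,d\mu_t,
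\end{equation}
where the limit population $\mu_t$ is carried by $\{V(t,\cdot)=0\}$. For $r=1$, convergence along subsequences is proved in \cite{PB,BMP,LMP}. Uniqueness is proved in \cite{PB} for separable growth rates, in \cite{MR} for concave ones, and in \cite{CL} for general ones and multipliers of bounded variation.

Lasting diversification needs $r\ge2$. There are then more multipliers than constraints, a difficulty pointed out in \cite[Sec.\,8]{PB}. Champagnat and Jabin \cite{CJ} closed the equation for the chemostat with $d=1$, by identifying $\mu_t$ as a metastable measure on the zero set of $V(t,\cdot)$; see also \cite{J}. Champagnat and Henry \cite{CH} obtained a variational formula for the subsequential limits for all $d$ and $r$, and proved uniqueness when the trait space is finite. We know of no published uniqueness theorem for $r\ge2$ and a continuum of traits. Without one, it is not known whether the model predicts a single evolutionary history.

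\medskip
We prove that it does so generically. Section~\ref{sec:problem} gives the assumptions. In Section~\ref{sec:limit} we close the limit problem for all $d$ and $r$, and show that it suffices to prove uniqueness for a dense set of initial conditions.

Section~\ref{sec:rugged} treats all $d$, all $r$ and all monotone $G$, for rugged landscapes (Theorem~\ref{thm:rugged}). Adding an arbitrarily small Gaussian field, of Brownian regularity for instance, almost surely makes a landscape rugged (Theorem~\ref{thm:gauss}). The key point is a gain of regularity. If $a$ is $\alpha$-H\"older with $\alpha<2/3$, then at every dominant trait it satisfies a one-sided H\"older bound with an exponent $\beta>\alpha$, whatever the history of the resources. A rough Gaussian field has only isolated points of this kind. The continuous model thus selects a finite set of traits by itself, and evolution is a walk on this set, in the spirit of \cite{KL}.

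Sections~\ref{sec:criterion} and~\ref{sec:smooth} treat smooth coefficients with $d=1$ and any $r$ (Theorem~\ref{thm:smooth}). The hypothesis covers the algebraic conditions of \cite{CJ}, and also Gaussian consumption curves with any smooth death rate. A small periodic perturbation of the initial condition makes all maxima of $V$ nondegenerate, at all times and for all histories of the resources at once. The problem then reduces locally to finitely many unilateral constraints.

We do not prove uniqueness for every initial condition. Rugged landscapes are only H\"older continuous, and we do not settle generic uniqueness for smooth coefficients when both $d\ge2$ and $r\ge2$.

\section{Problem statement and preliminary results}\label{sec:problem}

We consider \eqref{eq:pde} and \eqref{eq:R} with $u^\ee(0,x)=\exp(-h_\ee(x)/\ee)$. Measures are finite and nonnegative, and $\mu(f)$ stands for $\int f\,d\mu$. The following assumptions hold throughout.

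\begin{enumerate}
\item \textbf{Assumptions on $\Psi$.} The map $\Psi:\RR^d\to\RR_+^r$ is bounded and Lipschitz.
\item \textbf{Assumptions on $R$.}
\begin{enumerate}
\item The function $a$ is bounded and uniformly continuous.
\item The map $G:\RR_+^r\to\RR^r$ is locally Lipschitz. On each bounded set, $(G(v)-G(v'))\cdot(v-v')\ge c|v-v'|^2$ for some $c>0$.
\item There is $M>0$ such that $\mu\big(R(\cdot,\mu(\Psi))\big)<0$ whenever $\mu(1)\ge M$.
\end{enumerate}
\item \textbf{Assumptions on $h_\ee$.} The functions $h_\ee$ are continuous, $\sup_\ee\int e^{-h_\ee/\ee}<\infty$, and $h_\ee\to h$ uniformly. The limit is Lipschitz, with $\min h=0$ and $\liminf_{|x|\to\infty}h(x)/|x|>0$.
\end{enumerate}

Assumptions 2(b) and 2(c) hold for \eqref{eq:chem} when $c_i>0$ and $\inf m>0$, with $a=-m$ and $G_i(v)=-c_i/(1+v_i)$. They also hold for $G(v)=\Gamma v$ when $\Gamma+\Gamma^T$ is positive definite and $\inf|\Psi|>0$.

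The usual fixed point argument gives a unique positive mild solution of \eqref{eq:pde} in $C(\RR_+;L^1)$, represented by the Feynman--Kac formula (see \cite[Secs.\,2--3]{CH}). Its mass is bounded uniformly in $t$ and $\ee$, by 2(c) and the identity
\begin{equation}\label{eq:mass}
\ee\frac{d}{dt}\int u^\ee\,dx=\int R(x,v_t^\ee)u^\ee\,dx .
\end{equation}

Fix $T>0$. An \emph{environment} is a bounded measurable map $S:[0,T]\to\RR^r$. Set $R_S(s,x)=a(x)-\Psi(x)\cdot S_s$ and, for $\gamma\in H^1([0,t];\RR^d)$,
\[
J_t(\gamma)=-h(\gamma_0)+\int_0^t\Big(R_S(s,\gamma_s)-\tfrac12|\dot\gamma_s|^2\Big)ds,\qquad
V^{h,S}(t,x)=\sup_{\gamma_t=x}J_t(\gamma).
\]
For $s<t$ and an optimal path $\gamma$ ending at $(t,x)$, the function $V=V^{h,S}$ satisfies
\begin{equation}\label{eq:dpp}
V(s,x)+\int_s^tR_S(u,x)\,du\ \le\ V(t,x)\ \le\ V(s,\gamma_s)+\int_s^tR_S(u,\gamma_u)\,du .
\end{equation}

\begin{lem}\label{lem:V}
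Fix bounds on $\|S\|_\infty$ and on the Lipschitz constant of $h$. Optimal paths exist and satisfy $\int|\dot\gamma|^2\le C$. The functions $V^{h,S}$ are uniformly equicontinuous, and $|V^{h,S}(t,x)+h(x)|\le C$. If $h_n\to h$ uniformly and $S^n\to S$ weakly, within these bounds, then $V^{h_n,S^n}\to V^{h,S}$ locally uniformly.
\end{lem}

\begin{proof}
If $\gamma_t=x$, then $J_t(\gamma)\le-h(x)+Ct-\frac14\int|\dot\gamma|^2$, while the constant path gives $V(t,x)\ge-h(x)-Ct$. This proves the bounds and, by the direct method, the existence of optimal paths. Equicontinuity in $x$ follows by translating paths, and equicontinuity in $t$ follows from \eqref{eq:dpp}. Finally, optimal paths with bounded endpoints lie in a compact set for the uniform norm. On this set, $\int_0^t\Psi(\gamma_s)\cdot(S^n_s-S_s)\,ds\to0$ uniformly in $\gamma$ and $t$.
\end{proof}

A \emph{solution} on $[0,T]$ with initial condition $h$ is a measurable family $(\mu_t)$ of measures of bounded mass with the following property. With $v_t=\mu_t(\Psi)$ and $V=V^{h,G(v)}$, one has $V\le0$, and $\mu_t$ is carried by
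\[
Z(t)=\{x:V(t,x)=0\}
\]
for almost every $t$. This is the variational form of \eqref{eq:HJ}. We allow $Z(t)$ to be empty, which corresponds to a temporary collapse of the population. By Lemma~\ref{lem:V}, the graph of $Z$ is compact. We say that the solution is \emph{unique} if all solutions have the same $v$ almost everywhere, and hence the same $V$. We call $h$ \emph{well posed} if this holds for every $T$.

As in \cite{JR,CJ}, a measure $\mu$ carried by a compact set $Z$ is \emph{metastable on $Z$} if $R(\cdot,\mu(\Psi))$ is nonpositive on $Z$ and vanishes on the support of $\mu$. Its mass is then less than $M$. For measures $\mu,\mu'$ of mass at most $M$, with $v=\mu(\Psi)$ and $v'=\mu'(\Psi)$, Assumption 2(b) reads
\begin{equation}\label{eq:mono}
(\mu'-\mu)\big(R(\cdot,v)-R(\cdot,v')\big)\ge c|v-v'|^2 .
\end{equation}

\begin{lem}\label{lem:meta}
Each compact set $Z$ carries a metastable measure, and all such measures give the same vector $F(Z):=\mu(\Psi)$.
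\end{lem}

\begin{proof}
Apply Ky Fan's minimax inequality on the weakly compact convex set of measures on $Z$ of mass at most $M$. It gives $\mu$ such that $(\mu'-\mu)(R(\cdot,\mu(\Psi)))\le0$ for every $\mu'$ in this set. The choice $\mu'=0$ gives $\mu(R(\cdot,\mu(\Psi)))\ge0$, hence $\mu(1)<M$. The choices $\mu'=\mu+\eta\delta_x$ then show that $\mu$ is metastable. For two metastable measures, the left-hand side of \eqref{eq:mono} is nonpositive.
\end{proof}

\begin{lem}\label{lem:leb}
If $V^{h,S}\le0$ and $t\in(0,T)$ is a Lebesgue point of $S$, then $R_S(t,x)=0$ at every zero $x$ of $V^{h,S}(t,\cdot)$. Consequently, for any solution and almost every $t$, the measure $\mu_t$ is metastable on $Z(t)$ and $v_t=F(Z(t))$.
\end{lem}

\begin{proof}
Let $\gamma$ be optimal for $(t,x)$. By \eqref{eq:dpp},
\[
\int_t^{t+\delta}R_S(u,x)\,du\le0\le\int_{t-\delta}^tR_S(u,\gamma_u)\,du .
\]
Divide by $\delta$ and let $\delta\to0$.
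\end{proof}

In particular, the environments $G(v)$ of all solutions are bounded by one constant $\bar S$.

\section{Small diffusion asymptotic and closure of the limit problem}\label{sec:limit}

We need strong compactness of the resource vectors. It follows from the mass balance by Minty's monotonicity argument.

\begin{prop}\label{prop:comp}
Let $h_n\to h$ uniformly, with bounded Lipschitz constants. Let $(\mu^n_t)$ be measurable families of uniformly bounded mass. Set $v^n_t=\mu_t^n(\Psi)$, $S^n=G(v^n)$ and $V_n=V^{h_n,S^n}$. Assume that $\limsup_n\sup V_n\le0$ and that, for all $\delta>0$,
\begin{equation}\label{eq:approx}
\int_0^T\mu^n_t\big(\{V_n(t,\cdot)<-\delta\}\big)dt\to0,\qquad
\int_0^T\mu^n_t\big(R(\cdot,v^n_t)\big)dt\to0 .
\end{equation}
Then there is a solution with initial condition $h$ such that, along a subsequence, $v^n\to v$ in $L^2(0,T)$, $V_n\to V$ locally uniformly, and $\mu_t^n\,dt\to\mu_t\,dt$ narrowly.
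\end{prop}

\begin{proof}
The sets $\{V_n\ge-1\}$ lie in a fixed bounded set, so the measures $\mu_t^n\,dt$ are tight. Along a subsequence, $\mu_t^n\,dt\to\mu_t\,dt$ narrowly and $S^n\to S$ weakly. Then $v^n$ converges weakly to $v_t=\mu_t(\Psi)$. By Lemma~\ref{lem:V}, $V_n\to V:=V^{h,S}\le0$ locally uniformly. By \eqref{eq:approx}, $\mu_t$ is carried by the zeros of $V(t,\cdot)$ for almost every $t$.

Lemma~\ref{lem:leb} gives $\mu_t(a)=v_t\cdot S_t$ almost everywhere. The second condition in \eqref{eq:approx} therefore yields
\[
\lim_n\int_0^Tv^n_t\cdot S^n_t\,dt=\int_0^T\mu_t(a)\,dt=\int_0^Tv_t\cdot S_t\,dt .
\]
It follows that $c\int_0^T|v^n-v|^2\le\int_0^T(v^n-v)\cdot(S^n-G(v))\to0$. Hence $S=G(v)$.
\end{proof}

\begin{thm}\label{thm:conv}
Every sequence of values of $\ee$ tending to $0$ has a subsequence along which $v^\ee\to v$ in $L^2(0,T)$, $\ee\log u^\ee\to V$ locally uniformly, and $u^\ee\,dx\,dt\to\mu_t(dx)\,dt$ narrowly, for some solution with initial condition $h$.
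\end{thm}

Thus, for the models \eqref{eq:R}, the kernel left undetermined in \cite[Lemma~4.1]{CH} is the Dirac mass at $F(Z(t))$.

\begin{proof}
Let $B$ be a Brownian motion on $[0,t]$. The formula of Bou\'e and Dupuis \cite{BD} states that, for a bounded Borel functional $f$,
\[
\ee\log\EE\,e^{f(\sqrt\ee B)/\ee}=\sup_b\EE\Big[f\Big(\sqrt\ee B+\int_0^\cdot b_s\,ds\Big)-\frac12\int_0^t|b_s|^2ds\Big],
\]
the supremum being over progressively measurable drifts. Suppose $f$ has a modulus of continuity $\varpi$ for the uniform norm. The right-hand side then differs from $\sup_\omega\{f(\omega)-\frac12\int|\dot\omega|^2\}$ by at most $\EE\,\varpi(\sqrt\ee\|B\|_\infty)$. This estimate extends to $f$ bounded above, by applying it to $f\vee(-n)$ and letting $n\to\infty$. We use it for
\[
f(\omega)=-h(x+\omega_t)+\int_0^tR(x+\omega_s,v^\ee_{t-s})\,ds ,
\]
which has a modulus of linear growth that does not depend on $t,x,\ee$. The Feynman--Kac formula gives
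\[
\sup_{[0,T]\times\RR^d}\big|\ee\log u^\ee-V^{h,G(v^\ee)}\big|\to0 .
\]

We now apply Proposition~\ref{prop:comp} to $\mu^\ee_t=u^\ee(t,x)\,dx$. Equicontinuity and the mass bound give $\limsup\sup V^{h,G(v^\ee)}\le0$. The first condition in \eqref{eq:approx} holds because $V^{h,G(v^\ee)}\le C-|x|/C$. The second follows from \eqref{eq:mass}.
\end{proof}

Let $\mathcal X$ be the set of $h\in C^1(\RR^d)$ such that $\nabla h$ is bounded and uniformly continuous, $\min h=0$ and $\liminf_{|x|\to\infty}h(x)/|x|>0$. It is complete for the distance $1\wedge(\|h-h'\|_\infty+\|\nabla h-\nabla h'\|_\infty)$.

\begin{cor}\label{cor:baire}
If $h$ is well posed, then the whole families $v^\ee$ and $\ee\log u^\ee$ converge, on every bounded time interval. The limit does not depend on the choice of $h_\ee$.

If, for every $T$, the solution on $[0,T]$ is unique for a dense set of $h\in\mathcal X$, then the well posed initial conditions form a residual subset of $\mathcal X$.
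\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:conv}. For integers $T$ and $k$, consider the set of $h\in\mathcal X$ having two solutions with $\|v^1-v^2\|_{L^2(0,T)}\ge1/k$. It is closed by Proposition~\ref{prop:comp}, and it has empty interior by hypothesis.
\end{proof}

More can be said when $G=\nabla\Phi$, as in the chemostat. The functional $\mathcal F(\mu)=\mu(a)-\Phi(\mu(\Psi))$ is then concave, and the metastable measures on $Z$ are its maximizers among measures on $Z$. For a solution, let $\mathcal E(t)$ be the maximum of $\mathcal F$ among measures on $Z(t)$. The next result is a form of MacArthur's principle \cite{M}. It improves the approximate right-continuity of \cite{CJ}, and uses the same test function.

\begin{prop}\label{prop:pot}
If $G=\nabla\Phi$, then $\mathcal E$ is nondecreasing and $t\mapsto F(Z(t))$ is right-continuous. Moreover, $v$ is constant almost everywhere on any interval where $\mathcal E$ is constant.
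\end{prop}

\begin{proof}
Let $\mu^s$ be metastable on $Z(s)$. By \eqref{eq:dpp}, Lemma~\ref{lem:leb} and the strong convexity of $\Phi$, for all $s<t$,
\begin{equation}\label{eq:avg}
0\ge\int_s^t\mu^s\big(R(\cdot,v_u)\big)du\ge\int_s^t\Big(\mathcal E(s)-\mathcal E(u)+\frac c2|F(Z(s))-v_u|^2\Big)du .
\end{equation}
This proves the last claim.

The function $\mathcal E$ is upper semicontinuous because $Z$ has compact graph. If $\mathcal E(t)<\mathcal E(s)$ for some $t>s$, there is therefore a last time $s'\in[s,t)$ with $\mathcal E(s')\ge\mathcal E(s)$. This contradicts \eqref{eq:avg} on $[s',t]$, so $\mathcal E$ is nondecreasing.

Finally, any limit point of $\mu^t$ as $t\downarrow s$ is carried by $Z(s)$ and satisfies $\mathcal F\ge\mathcal E(s)$. It is thus metastable on $Z(s)$.
\end{proof}

The same computation shows that these models do diversify. For any compactly supported $\mu^*$, testing $V(t,\cdot)\le0$ against $\mu^*$ gives
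\[
\mathcal E(t)\ge\mathcal F(\mu^*)-\mu^*(h)/t .
\]
If $\mathcal F(\mu^*)$ exceeds the supremum of $\mathcal F$ over measures with $k$ atoms, the population eventually contains more than $k$ traits. For example, take \eqref{eq:chem} with $m=1$, $c_i>1$ and $\Psi_i(x)=e^{-|x-z_i|^2}$. When the $z_i$ are far apart, an atom can exploit essentially one resource only. This applies with $k=r-1$, so a monomorphic population ends up with at least $r$ traits.

\section{The case of rugged landscapes}\label{sec:rugged}

In this section $d$ and $r$ are arbitrary, and $G$ need not be a gradient. For $0<\alpha<2/3$, set
\begin{equation}\label{eq:beta}
\beta=\frac{2+\alpha}{3(2-\alpha)} .
\end{equation}
Then $\alpha<\beta<1$, the first inequality being equivalent to $(1-\alpha)(2-3\alpha)>0$. Define the contact sets
\[
C_K=\{x\in\RR^d:\ a(y)\le a(x)+K|y-x|^\beta\ \text{ for all }y\in\RR^d\}.
\]
We call $a$ \emph{rugged} if, for some $\alpha\in(0,2/3)$, it is $\alpha$-H\"older and every $C_K$ is locally finite.

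\begin{thm}\label{thm:rugged}
Assume that $a$ is rugged.
\begin{enumerate}
\item[(i)] For any solution and any $t_1\in(0,T)$, the sets $Z(t)$, $t_1\le t\le T$, lie in a finite set of local maxima of $a$. Each $t_0\in(0,T)$ has a right neighborhood on which $v$ is constant. If two solutions with the same $h$ have the same $v$ on $[0,t_1]$, they have the same $v$ on $[0,T]$.
\item[(ii)] If every zero of $h$ is a local maximum of $a$, then $h$ is well posed.
\item[(iii)] The well posed initial conditions form a residual subset of $\mathcal X$.
\end{enumerate}
\end{thm}

When $G$ is a gradient, $\mathcal E$ takes finitely many values on $[t_1,T]$ by (i). Proposition~\ref{prop:pot} then shows that $v$ has finitely many jumps there.

Ruggedness is typical among rough landscapes. Let $g_k,g'_k$, $k\in\mathbb Z^d$, be independent standard Gaussian variables. For $0<\kappa<2/3$, consider the periodic field
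\[
\xi(x)=\sum_{k\in\mathbb Z^d}(1+|k|)^{-d/2-\kappa}\big(g_k\cos(k\cdot x)+g'_k\sin(k\cdot x)\big).
\]
It is almost surely H\"older of every exponent below $\kappa$. The value $\kappa=1/2$ gives Brownian regularity.

\begin{thm}\label{thm:gauss}
Almost surely, $a_0+\sigma\xi$ is rugged for every bounded Lipschitz function $a_0$ and every $\sigma>0$.
\end{thm}

A single realization of $\xi$ therefore serves for all amplitudes and all models of Section~\ref{sec:problem}. We start the proofs with the gain of regularity.

\begin{lem}\label{lem:gain}
Let $a$ be $\alpha$-H\"older with $\alpha<2/3$, and let $t_1>0$. There is $K$ such that, for every environment with $|S|\le\bar S$ and every $t\in[t_1,T]$, all global maximum points of $V^{h,S}(t,\cdot)$ belong to $C_K$.
\end{lem}

\begin{proof}
Let $x$ be such a point and $\gamma$ an optimal path ending at $x$. Then $\gamma$ maximizes $J_t$ among \emph{all} paths. For $0<\tau\le t_1$, let $I=[t-\tau,t]$ and
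\[
\ell=\int_I|\dot\gamma|,\qquad E=\frac12\int_I|\dot\gamma|^2,\qquad A=\int_I\big(a(\gamma_s)-a(x)\big)ds .
\]
We compare $\gamma$ with three paths that agree with it before $t-\tau$.

\medskip\noindent\emph{Step 1. Stopping.} The function $R_S(s,\cdot)$ is $\alpha$-H\"older. Comparison with the path that stays at $\gamma_{t-\tau}$ gives $E\le C\tau\ell^\alpha$. Since $\ell^2\le2\tau E$, we get
\begin{equation}\label{eq:speed}
\ell\le C\tau^{2/(2-\alpha)},\qquad E\le C\tau^{(2+\alpha)/(2-\alpha)} .
\end{equation}

\noindent\emph{Step 2. Slowing down.} For $\lambda>0$, set $\gamma^-_{t-\tau+u}=\gamma_{t-\tau+u/(1+\lambda)}$ for $0\le u\le\tau$. Since $a(\gamma_s)\to a(x)$ as $s\to t$, the quantity $A$ becomes $(1+\lambda)A+o(\lambda)$. The kinetic term becomes at most $E/(1+\lambda)$. Time is shifted by at most $\lambda\tau$, so Fubini's theorem gives $\int_I|\gamma^--\gamma|\le\lambda\tau\ell$. The term involving $\Psi$ thus changes by at most $C\lambda\tau\ell$. Letting $\lambda\to0$ in $J_t(\gamma^-)\le J_t(\gamma)$, we obtain
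\begin{equation}\label{eq:energy}
A+E\le C\tau\ell .
\end{equation}

\noindent\emph{Step 3. Speeding up and moving to $y$.} Let $y\ne x$ and $\varrho=|y-x|$. Take $\lambda\le1/2$ with $\lambda\tau\ge\varrho^{1-\alpha/2}$. The path $\gamma^+$ runs through $\gamma|_I$ with its speed multiplied by $1/(1-\lambda)$, and reaches $x$ at time $t-\lambda\tau$. It then moves to $y$ at constant speed in time $\varrho^{1-\alpha/2}$, and stays there.

Along $\gamma^+$, the integral of $a-a(x)$ over $I$ is at least
\[
(1-\lambda)A+\lambda\tau\big(a(y)-a(x)\big)-C\varrho^{1+\alpha/2}.
\]
The kinetic term is at most $(1+\lambda+2\lambda^2)E+\varrho^{1+\alpha/2}$. The term involving $\Psi$ changes by at most $C\lambda\tau(\ell+\varrho)$. From $J_t(\gamma^+)\le J_t(\gamma)$ and \eqref{eq:energy}, we get
\begin{equation}\label{eq:four}
a(y)-a(x)\le C\Big(\ell+\varrho+\frac{\lambda E}{\tau}+\frac{\varrho^{1+\alpha/2}}{\lambda\tau}\Big).
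\end{equation}

Choose $\tau=\varrho^{\beta(2-\alpha)/2}$ and $\lambda=\varrho^{\beta(1-\alpha)}$. By \eqref{eq:beta}, $\lambda\tau=\varrho^{1+\alpha/2-\beta}$. Since $\beta>\alpha$, this choice is admissible for all $\varrho$ below a constant depending on $t_1$ and $\alpha$. By \eqref{eq:speed}, $\ell\le C\varrho^\beta$ and $\lambda E/\tau\le C\varrho^{\beta(1-\alpha)+\alpha\beta}=C\varrho^\beta$. Each term in \eqref{eq:four} is therefore at most $C\varrho^\beta$. For larger $\varrho$, we use that $a$ is bounded.
\end{proof}

\begin{lem}\label{lem:sharp}
Let $a$ be rugged. Then $\bigcup_KC_K$ is the set of local maxima of $a$, and it is dense. At each local maximum $x$, one has $a(y)\le a(x)-|y-x|^\beta$ for all $y$ near $x$.
\end{lem}

\begin{proof}
A local maximum lies in some $C_K$, since $a$ is bounded. For $y\in\RR^d$, let $z$ maximize $a-K|\cdot-y|^\beta$. Then $z\in C_K$, because $|\cdot|^\beta$ is subadditive, and $z\to y$ as $K\to\infty$. This proves density.

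Now let $x\in C_K$, and let $z\in C_{K+1}$ maximize $a-(K+1)|\cdot-y|^\beta$. We have
\[
a(y)+(K+1)|z-y|^\beta\le a(z)\le a(x)+K|z-y|^\beta+K|y-x|^\beta ,
\]
so $z\to x$ as $y\to x$. Since $x$ is isolated in $C_{K+1}$, we have $z=x$ for $y$ near $x$. The first inequality above is then the claim.
\end{proof}

\begin{lem}\label{lem:rest}
Consider a solution and $t_0\in[0,T)$, and set $v^0=F(Z(t_0))$. If $R(\cdot,v^0)\le0$ on a neighborhood of $Z(t_0)$, then $v=v^0$ almost everywhere on a right neighborhood of $t_0$.
\end{lem}

\begin{proof}
Let $\mu^0$ be metastable on $Z(t_0)$. For $s$ close to $t_0$, the set $Z(s)$ lies in the given neighborhood, so $\mu_s(R(\cdot,v^0))\le0$. We also have $\mu_s(R(\cdot,v_s))=\mu^0(R(\cdot,v^0))=0$. By \eqref{eq:mono}, $\mu^0(R(\cdot,v_s))\ge c|v_s-v^0|^2$ for almost every such $s$. Then \eqref{eq:dpp} gives, for $t>t_0$ close to $t_0$,
\[
0\ge\mu^0(V(t,\cdot))\ge c\int_{t_0}^t|v_s-v^0|^2ds .\qedhere
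\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rugged}]
Points of $Z(t)$ are global maximum points of $V(t,\cdot)$ and lie in a fixed ball. Lemmas~\ref{lem:gain} and~\ref{lem:sharp} give the first claim of (i).

Let $x\in Z(t_0)$ be a local maximum of $a$, and $v^0=F(Z(t_0))$. Since $\beta<1$ and $\Psi$ is Lipschitz, Lemma~\ref{lem:sharp} gives, for $y$ near $x$,
\[
R(y,v^0)\le R(x,v^0)-|y-x|^\beta+C|y-x|\le0 .
\]
Lemma~\ref{lem:rest} therefore applies at every $t_0\in(0,T)$, and also at $t_0=0$ under the hypothesis of (ii).

Given two solutions, let $t_0$ be the largest time such that $v^1=v^2$ almost everywhere on $[0,t_0]$. They have the same set $Z(t_0)$. If $t_0<T$ and Lemma~\ref{lem:rest} applies, then $v^1=v^2=F(Z(t_0))$ just after $t_0$, which is impossible. This proves (i) and (ii).

Let $h\in\mathcal X$ vanish at $x_0$. Adding a small multiple of $|x-x_0|^2/(1+|x-x_0|^2)$ makes $x_0$ the only zero. A small translation then moves this zero to a local maximum of $a$. Both changes are small in $\mathcal X$, so (iii) follows from (ii) and Corollary~\ref{cor:baire}.
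\end{proof}

For Brownian motion on the line, the discreteness of the contact set with a Lipschitz minorant is part of the study in \cite{AE}. The following argument works in all dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Choose $\alpha<\kappa$ so close to $\kappa$ that $\beta>\kappa$. On the torus $\mathbb T=(\RR/2\pi\mathbb Z)^d$, we use the distance $\mathrm d(y,z)=\big(\sum_i\sin^2\frac{y_i-z_i}{2}\big)^{1/2}$. Its power $\mathrm d^\beta$ is also a distance. Bounded Lipschitz functions are $\beta$-H\"older. It therefore suffices to prove that, for each integer $K$, the set
\[
\mathcal C=\{z\in\mathbb T:\ \xi\le\xi(z)+K\,\mathrm d(\cdot,z)^\beta\}
\]
is almost surely finite.

Let $c_z=(K+1)\,\mathrm d(\cdot,z)^\beta$. The function $c_0$ is smooth away from $0$, and its derivatives of order $n$ are $O(|y|^{\beta-n})$. Its Fourier coefficients are thus $O(|k|^{-d-\beta})$. The Cameron--Martin space of $\xi$ is the Sobolev space of order $d/2+\kappa$. As $\beta>\kappa$, the map $z\mapsto c_z$ is H\"older continuous into this space. The associated Paley--Wiener integrals $X_z$ therefore form a Gaussian process with a continuous version. By Fernique's theorem, $\EE\exp(\sup_z|X_z|)<\infty$.

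Let $\mathbb T_n$ be the grid of mesh $2\pi/n$. Call $z\in\mathbb T_n$ \emph{good} if it maximizes $\xi-c_z$ on $\mathbb T_n$, and let $N_n$ be the number of good points. Let $z_n^*$ be the almost surely unique maximizer of $\xi$ on $\mathbb T_n$. The Cameron--Martin formula gives
\[
\mathbb P(z\text{ is good})=\EE\Big[\mathbf 1_{\{z^*_n=z\}}\,e^{-X_z-\|c_z\|^2/2}\Big],
\]
where $\|\cdot\|$ is the Cameron--Martin norm. Summing over $z$, we get $\EE N_n\le\EE\exp(\sup_z|X_z|)$. By Fatou's lemma, $\liminf N_n<\infty$ almost surely.

A point $z\in\mathcal C$ is the unique maximizer of $\xi-c_z$ on $\mathbb T$. Hence maximizers of $\xi-c_z$ on $\mathbb T_n$ converge to $z$. They are good, by the triangle inequality for $\mathrm d^\beta$. Therefore $\#\mathcal C\le\liminf N_n$.
\end{proof}

One may also keep the initial condition fixed. Suppose that $h$ has a single zero, and translate $\xi$ so that it has a local maximum there. By Lemma~\ref{lem:sharp}, this point is a local maximum of $a_0+\sigma\xi$. Theorem~\ref{thm:rugged}(ii) then applies for every $\sigma>0$ for which Assumption 2(c) holds.

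\section{A uniqueness criterion for finitely many constraints}\label{sec:criterion}

In a smooth landscape the dominant traits move, and Lemma~\ref{lem:rest} is no longer enough. We need a criterion that tolerates moving constraints and a nonlinear $G$. It rests on an $L^1$ estimate of the kind proved for polyhedral Skorokhod maps in \cite{DT,KV}. We prove the form that we use.

\begin{lem}\label{lem:length}
Let $Q$ be a symmetric positive semidefinite $n\times n$ matrix. On a compact interval $I$, let $D$ be absolutely continuous and $\nu,g$ be integrable, with values in $\RR^n$. Assume that, almost everywhere,
\[
\dot D=-Q\nu+g,\qquad \nu_jD_j\ge0\quad(1\le j\le n).
\]
The following estimates hold, with $C$ depending only on $Q$.
\begin{enumerate}
\item[(i)] If $Q$ is definite, then $\int_I|\nu|\le C\big(|D(\min I)|+\int_I|g|\big)$.
\item[(ii)] Let $\omega>0$. Suppose that, for each $t\in I$, the principal submatrix of $Q$ indexed by $\{j:|D_j(t)|\le\omega\}$ is definite. Then
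\[
\int_I|\nu|\le C\Big(\omega+\frac1\omega\int_I\nu\cdot D+\int_I|g|\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1. Estimate (ii) holds if (i) holds for the submatrices in its statement and for their principal submatrices.}

Fix a small $\theta\in(0,1)$ and a time $s$. One of the $n+1$ intervals $(\theta^{k+1}\omega,\theta^k\omega]$, $0\le k\le n$, contains none of the numbers $|D_j(s)|$. Write it as $(\theta\ell,\ell]$, and let $B=\{j:|D_j(s)|\le\theta\ell\}$. Let $s'$ be the first time at which some coordinate of $D$ has moved by $\ell/2$. If there is none, let $s'=\max I$ and call $[s,s']$ incomplete.

On $[s,s']$, we have $|\nu_j|\le2\,\nu\cdot D/\ell$ for $j\notin B$. Apply (i) to the coordinates in $B$, putting the other $\nu_j$ into the source term. This gives
\[
\int_s^{s'}|\nu|\le C_1\Big(\theta\ell+\frac1\ell\int_s^{s'}\nu\cdot D+\int_s^{s'}|g|\Big),
\]
with $C_1$ independent of $\theta$. On a complete interval, $\ell\le C\int_s^{s'}(|\nu|+|g|)$. For small $\theta$, the term $C_1\theta\ell$ can then be absorbed.

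Start from $\min I$ and repeat this construction. Since $\ell\ge\theta^n\omega$, it ends after finitely many steps, and only the last interval can be incomplete. Summing gives (ii).

\medskip\noindent\emph{Step 2. Estimate (i), by induction on $n$.}

Let $q=(D\cdot Q^{-1}D)^{1/2}$. Where $D\ne0$, we have $\dot q=-\nu\cdot D/q+O(|g|)$. Hence
\begin{equation}\label{eq:q}
\sup_Iq+\int_{\{D\ne0\}}\frac{\nu\cdot D}{q}\le C\Big(|D(\min I)|+\int_I|g|\Big).
\end{equation}
Cut a compact interval $[s,t]\subset\{D\neq0\}$ into successive pieces, each ending when $q$ has doubled or halved. On a piece with initial value $q_0$, take $\omega=c\,q_0$, with $c$ so small that some $|D_j|$ always exceeds $\omega$. By the induction hypothesis and Step~1, the integral of $|\nu|$ on this piece is at most
\[
C\Big(q_0+\int\big(\nu\cdot D/q+|g|\big)\Big).
\]
On every piece but the last, $q_0\le2\int|\dot q|$, so the term $q_0$ can be dropped. On the last piece, $q_0\le2q(t)$. Thus
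\[
\int_s^t|\nu|\le C\Big(q(t)+\int_s^t\big(\nu\cdot D/q+|g|\big)\Big).
\]
Let $[s,t]$ exhaust a component of $\{D\ne0\}$. Then $q(t)\to0$, unless the component contains $\max I$. Almost everywhere on $\{D=0\}$, we have $\dot D=0$ and so $|\nu|\le C|g|$. Summing over the components and using \eqref{eq:q} gives (i).
\end{proof}

\begin{prop}\label{prop:crit}
Let $A$ be a symmetric positive definite $r\times r$ matrix. Let $P$ be an $r\times n$ matrix in which any $\min(n,r)$ columns are linearly independent. There is $\eta_0>0$, depending only on $A$ and $P$, with the following property.

On an interval of length $\delta$, let $W\in\RR^r$ and $D\in\RR^n$ be absolutely continuous and let $\nu\in\RR^n$ be integrable. Set $w=\max|W|$. Suppose that $W$ starts from $0$ and that, almost everywhere, $\nu_jD_j\ge0$ for all $j$ and
\begin{equation}\label{eq:crit}
|D+P^TW|\le\eta_0w,\qquad
|\dot W-AP\nu|+|\dot D+P^T\dot W|\le\eta_0\big(|\nu|+w/\delta\big).
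\end{equation}
Then $W\equiv0$.
\end{prop}

\begin{proof}
Suppose that $w>0$. Let $\|W\|^2=W\cdot A^{-1}W$ and $\bar w=\max\|W\|$, which is comparable to $w$. Choose an interval $I$ on which $\|W\|$ goes from $\bar w/2$ to $\bar w$ and stays above $\bar w/2$. Put $Q=P^TAP$ and $g=\dot D+Q\nu$, so that $|g|\le C\eta_0(|\nu|+w/\delta)$.

If $n\le r$, then $Q$ is definite. If $n>r$, any $r$ columns of $P$ form a basis. For small $c$ and $\eta_0$, the first inequality in \eqref{eq:crit} then shows that, at each time in $I$, fewer than $r$ coordinates satisfy $|D_j|\le cw$. In both cases Lemma~\ref{lem:length}(ii) applies with $\omega=cw$. After absorbing the contribution of $g$, it gives
\[
\int_I|\nu|\le C\Big(w+\frac1w\int_I\nu\cdot D\Big).
\]
On the other hand, by \eqref{eq:crit},
\begin{align*}
\tfrac38\bar w^2=\int_IW\cdot A^{-1}\dot W
&\le-\int_I\nu\cdot D+C\eta_0w\Big(w+\int_I|\nu|\Big)\\
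&\le-(1-C\eta_0)\int_I\nu\cdot D+C\eta_0w^2 .
\end{align*}
Since $\nu\cdot D\ge0$, this is impossible for small $\eta_0$.
\end{proof}

\section{The smooth case}\label{sec:smooth}

We now take $d=1$ and make the following assumption.

\medskip\noindent\textbf{Hypothesis (H).} The functions $a$ and $\Psi$ are $C^3$ with bounded derivatives, and $G=\nabla\Phi$ with $\Phi\in C^2(\RR^r_+)$. For every $v\in\RR^r_+$ and any $k\le r$ distinct zeros $x_1,\dots,x_k$ of $R(\cdot,v)$, the vectors $\Psi(x_1),\dots,\Psi(x_k)$ are linearly independent.

\medskip\noindent\textbf{Example 1.} The independence condition holds for \emph{every} landscape when $\Psi_1,\dots,\Psi_r$ form a Chebyshev system. This covers the chemostat with $\Psi_i(x)=e^{-(x-z_i)^2}$, distinct $z_i$, and any smooth positive death rate.

\medskip\noindent\textbf{Example 2.} It also follows from the two algebraic conditions of \cite{CJ}, recalled in \cite[Cor.\,6.2]{CH}. These say that, for some $\bar r\le r$, the function $R(\cdot,v)$ has at most $\bar r$ zeros and $\Psi$ takes independent values at any $\bar r$ distinct points. In this case $v_t$ determines $\mu_t$, so uniqueness also gives the convergence of the whole family $u^\ee$.

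\medskip
Given an environment $S$, let $X(\cdot\,;t,x)$ solve
\[
\ddot X=-\partial_xR_S(s,X)\ \text{ on }[0,t],\qquad X(t)=x,\quad\dot X(t)=0 .
\]
For $h\in C^2$, set $N(t,x)=\dot X(0)-h'(X(0))$. The critical points of $J_t$ with free endpoints are the paths $X(\cdot\,;t,x)$ with $N(t,x)=0$. In particular, if $x$ is a global maximum point of $V^{h,S}(t,\cdot)$, then $N(t,x)=0$ and $X(\cdot\,;t,x)$ is the optimal path.

We call $h\in\mathcal X\cap C^2$ \emph{$T$-regular} if $\partial_xN(t,x)\ne0$ at every such point $x$, for all $t\in[0,T]$ and all environments with $|S|\le\bar S$. This condition does not refer to any solution.

\begin{thm}\label{thm:smooth}
Assume (H). For every $T$, the $T$-regular initial conditions are dense in $\mathcal X$. For each of them, the solution on $[0,T]$ is unique and every $Z(t)$ is finite. Consequently, the well posed initial conditions form a residual subset of $\mathcal X$.
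\end{thm}

Density comes from an explicit perturbation. Let $\phi$ be smooth and $1$-periodic, with $\phi(z)=z^2$ for $|z|\le1/4$ and $\phi\ge1/16$ on $[1/4,3/4]$.

\begin{lem}\label{lem:regular}
Let $h\in\mathcal X$ have bounded derivatives of orders $2$ and $3$. There is $K>0$ such that, for all small $\eta>0$, the function
\[
h^\eta(x)=h(x)+K\eta^2\phi(x/\eta)
\]
is $T$-regular once its minimum is subtracted.
\end{lem}

\begin{proof}
Additive constants play no role. Fix $t$ and $S$, and let $J$ and $J^\eta$ be the functionals associated with $h$ and $h^\eta$. All constants below are independent of $t$, $S$ and $\eta$.

For any path $\gamma$, the second derivative of $z\mapsto J(\gamma+z)$ is bounded by a constant $b$. Let $z$ be the centered random variable such that $\gamma_0+z$ is one of the two points of $\eta\mathbb Z$ surrounding $\gamma_0$. Then $\EE z^2\le\eta^2/4$ and
\[
\EE J^\eta(\gamma+z)=\EE J(\gamma+z)\ge J(\gamma)-b\eta^2/8 .
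\]
Hence $\sup J^\eta\ge\sup J-b\eta^2/8$. Any maximizer $\gamma$ of $J^\eta$ therefore satisfies
\begin{equation}\label{eq:near}
J(\gamma)\ge\sup J-b\eta^2/8,\qquad K\phi(\gamma_0/\eta)\le b/8 .
\end{equation}
Fix $K>2b$. Then $\phi(\gamma_0/\eta)<1/16$, so $(h^\eta)''(\gamma_0)=h''(\gamma_0)+2K$.

Suppose that the function $N$ associated with $h^\eta$ satisfies $\partial_xN(t,\gamma_t)=0$. Then $\zeta=\partial_xX(\cdot\,;t,\gamma_t)$ solves
\[
\ddot\zeta=-\partial_x^2R_S(s,\gamma_s)\,\zeta,\qquad\zeta_t=1,\quad\dot\zeta_t=0,\quad\dot\zeta_0=\big(h''(\gamma_0)+2K\big)\zeta_0 .
\]
Gronwall's lemma gives $\|\zeta\|_\infty\le C$ and $|\zeta_0|+|\dot\zeta_0|\ge1/C$. By the last boundary condition, $|\zeta_0|\ge c_K>0$. An integration by parts gives
\[
\frac{d^2}{d\theta^2}J(\gamma+\theta\zeta)\Big|_{\theta=0}=-h''(\gamma_0)\zeta_0^2+\dot\zeta_0\zeta_0=2K\zeta_0^2 .
\]
The third derivative in $\theta$ is bounded. For a fixed small $\theta>0$, we thus have
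\[
J(\gamma+\theta\zeta)+J(\gamma-\theta\zeta)\ge2J(\gamma)+Kc_K^2\theta^2 .
\]
This contradicts \eqref{eq:near} when $\eta$ is small.
\end{proof}

Next we reduce the problem to finitely many constraints. The idea of following the maxima through a differential system appears in \cite{MR}. The comparison of two solutions through the primitive of the difference of their multipliers appears in \cite{PB,CL}.

\begin{lem}\label{lem:reduce}
Let $h$ be $T$-regular. For any solution, all the sets $Z(t)$ are finite.

Consider two solutions whose environments $S^i=G(v^i)$, $i=1,2$, agree on $[0,t_0]$, with $t_0<T$. Write $Z(t_0)=\{x_1,\dots,x_n\}$. For small $\delta$, there are Lipschitz functions $x_j^i$ and $Y_j^i\le0$ on $[t_0,t_0+\delta]$, starting from $x_j$ and $0$, such that
\[
Z^i(t)=\{x_j^i(t):Y_j^i(t)=0\},\qquad\dot Y_j^i(t)=R(x_j^i(t),v^i_t)\ \text{ a.e.},\qquad|x^1_j-x^2_j|\le Cw .
\]
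Here $W_t=\int_0^t(S^1_s-S^2_s)\,ds$ and $w=\max_{[t_0,t_0+\delta]}|W|$. The constant $C$ and the Lipschitz constants do not depend on $\delta$.
\end{lem}

\begin{proof}
The points of $Z(t)$ are simple zeros of $N(t,\cdot)$, and $Z(t)$ is compact. It is therefore finite.

Let $X^i$ and $N^i$ correspond to $S^i$. By Gronwall's lemma, $N^i$ is locally Lipschitz in $t$ and $\partial_xN^i$ is continuous. An integration by parts gives $|\int_s^t\Psi'(X^1)\cdot\dot W|\le Cw$ for $s\le t\le t_0+\delta$. Subtracting the equations for $X^1$ and $X^2$, we deduce $|N^1-N^2|\le Cw$ for $x$ in bounded sets.

Choose small disjoint intervals around the points $x_j$. For $t$ near $t_0$, the function $N^i(t,\cdot)$ changes sign on the $j$-th interval, and $|\partial_xN^i|\ge c$ there. It thus has exactly one zero $x_j^i(t)$ in this interval. This zero is Lipschitz in $t$, and $|x_j^1-x_j^2|\le Cw$.

We now drop the index $i$. Set $\gamma^t=X(\cdot\,;t,x_j(t))$ and $Y_j(t)=J_t(\gamma^t)$, so that $Y_j(t)\le V(t,x_j(t))\le0$. For $t$ near $t_0$, the set $Z(t)$ lies in the chosen intervals. Its points are zeros of $N(t,\cdot)$ at which $J_t(X(\cdot\,;t,x))=0$. This gives the description of $Z(t)$.

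Let $t<t'$. On $[0,t]$, the paths $\gamma^{t'}$ and $\gamma^t$ differ by $O(t'-t)$ in $C^1$. Since $\gamma^t$ is a critical point of $J_t$, their actions on $[0,t]$ differ by $O((t'-t)^2)$. On $[t,t']$, both $\dot\gamma^{t'}_s$ and $\gamma^{t'}_s-x_j(s)$ are $O(t'-t)$. Hence
\[
Y_j(t')-Y_j(t)=\int_t^{t'}R(x_j(s),v_s)\,ds+O((t'-t)^2).
\]
Summing over finer and finer partitions removes the error term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By mollification, the functions allowed in Lemma~\ref{lem:regular} are dense in $\mathcal X$. Since $\|h^\eta-h\|_{C^1}=O(\eta)$, so are the $T$-regular functions. By Corollary~\ref{cor:baire} and Lemma~\ref{lem:reduce}, it remains to prove uniqueness for a $T$-regular $h$.

Consider two solutions. Let $t_0$ be the largest time up to which $v^1=v^2$ almost everywhere, and suppose that $t_0<T$. Put $v^0=F(Z(t_0))$. By Proposition~\ref{prop:pot}, after modification on a null set, $v^1_t$ and $v^2_t$ tend to $v^0$ as $t\downarrow t_0$.

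We use the notation of Lemma~\ref{lem:reduce}. If $R(x_j,v^0)<0$, then $Y_j^1$ and $Y_j^2$ are negative just after $t_0$, and we discard the index $j$. If no index is left, then $v^1=v^2=0$ just after $t_0$, a contradiction. The remaining points $x_j$ are zeros of $R(\cdot,v^0)$. By (H), the matrix $P$ with columns $\Psi(x_j)$ satisfies the hypothesis of Proposition~\ref{prop:crit}. We take $A=D^2\Phi(v^0)$, which is positive definite by Assumption 2(b).

For almost every $t\in[t_0,t_0+\delta]$, we have $\mu^i_t=\sum_j\rho_j^i(t)\delta_{x_j^i(t)}$, with $0\le\rho_j^i\le M$ and $\rho^i_jY^i_j=0$. Set $\nu=\rho^1-\rho^2$ and $D=Y^1-Y^2$. Then
\[
\nu_jD_j=-\rho_j^1Y_j^2-\rho_j^2Y_j^1\ge0 .
\]
Below, $o(1)$ tends to $0$ with $\delta$, uniformly in $t$. By Lemma~\ref{lem:reduce},
\begin{align*}
v^1-v^2&=P\nu+O(\delta|\nu|+w),\\
\dot W&=(A+o(1))(v^1-v^2),\\
\dot D_j&=-\Psi(x_j^1(t))\cdot\dot W+O(w).
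\end{align*}
It follows that
\[
|\dot W-AP\nu|+|\dot D+P^T\dot W|\le o(1)|\nu|+Cw .
\]
Since $x^1_j$ is Lipschitz and $D$ and $W$ vanish at $t_0$, integrating the third relation by parts gives $|D+P^TW|\le C\delta w$.

Thus \eqref{eq:crit} holds for small $\delta$, and $W\equiv0$ on $[t_0,t_0+\delta]$. Then $G(v^1)=G(v^2)$ almost everywhere on this interval, so $v^1=v^2$ there. This contradicts the definition of $t_0$.
\end{proof}

\end{document}
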